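\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\cost}{\mathrm{cost}}
\newcommand{\gini}{\mathrm{Gini}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\reals}{\mathbb{R}}

\title{Ordered Median on a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ordered $k$-median problem on the real line. We are given $n$ clients and a non-increasing
sequence of weights. The goal is to open $k$ facilities so as to minimize the weighted sum of the clients'
distances to their nearest facilities, where the $i$-th largest distance receives the $i$-th weight.
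Polynomial-time algorithms are known for special weights, and the complexity of the general case has been
open, on the line as well as on trees. We show that the problem is strongly NP-hard on the line, already
for the classic Gini weights. Moreover, unless the Exponential Time Hypothesis fails, it cannot be solved in
time $f(k)\,n^{o(k)}$, nor in time $f(q)\,n^{o(q)}$, where $q$ is the number of distinct weights. Both bounds
are tight. As a consequence, the Gini variant of the Chamberlin--Courant rule with Borda scores is NP-hard for
elections that are both single-peaked and single-crossing.
\end{abstract}

\section{Introduction}

In the $k$-median problem we open $k$ facilities so that the total distance from the clients to their nearest
facilities is as small as possible. This objective does not depend on how the total is shared. The $k$-center
objective, in contrast, depends on the worst-served client only. The \emph{ordered $k$-median} problem covers
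both objectives and the compromises between them. We sort the distances from the largest to the smallest and
take their weighted sum, using weights that do not increase. Thus, the worse a client is served, the more he or
she counts.

This objective is a standard unifying model in location theory~\cite{NP05}, and it has been studied extensively
in the theory of approximation algorithms~\cite{AS19,BSS18,CS18,CS19}. In welfare economics it is known as the
generalized Gini function~\cite{Wey81}. Weights that decrease linearly give the original Gini function, that is,
the mean distance plus a penalty proportional to the Gini index. The same objective appears in committee
elections, where clients are voters and facilities are elected representatives. Elkind and Ismaili~\cite{EI15}
used it to interpolate between the utilitarian and the egalitarian Chamberlin--Courant rules.

In general metrics the problem is NP-hard simply because $k$-median is. This says nothing about the cost of
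ordering the distances, and the natural place to examine that cost is the line. There, $k$-median and $k$-center
are solved by dynamic programming~\cite{HT91}, as is the problem of minimizing the sum of a given number of
largest distances~\cite{Tam01}. For arbitrary non-increasing weights only approximation algorithms were
known~\cite{AS19}. To the best of our knowledge, neither a polynomial-time algorithm nor a hardness proof was
available for the line or for trees. We settle this question. Our contributions are as follows:
\begin{enumerate}[label=(\arabic*)]
\item We show that the problem is strongly NP-hard on the line, even for the Gini weights. It is also W[1]-hard
with respect to the number $k$ of facilities, and under the Exponential Time Hypothesis (ETH) it cannot be solved
in time $f(k)\,n^{o(k)}$. This holds whether the facilities must be placed at the clients or may be placed anywhere.
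\item We determine the dependence on the number $q$ of distinct weights. The problem can be solved in time
$n^{O(q)}$, but it is W[1]-hard with respect to $q$, and under the ETH it cannot be solved in time $f(q)\,n^{o(q)}$.
\item We show that the rule of Elkind and Ismaili, with Gini weights and Borda scores, is NP-hard and W[1]-hard
with respect to the committee size for one-dimensional Euclidean elections.
\end{enumerate}

Table~\ref{tab:results} gives an overview. The main message is that, for exact optimization, ordering the
distances removes the advantage of a one-dimensional domain: under the ETH, the exponent of the algorithm that
tries all sets of $k$ clients is optimal up to a constant factor. The numbers in our reductions are polynomially
bounded, so we also rule out a fully polynomial-time approximation scheme (FPTAS). For completeness we show that
known techniques give a polynomial-time approximation scheme (PTAS).

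\begin{table}[t]
\centering
\caption{Ordered $k$-median on the line, with facilities placed at clients. The lower bounds in the first two
rows assume the ETH, and the one in the last row assumes $\mathrm{P}\neq\mathrm{NP}$.}
\label{tab:results}
\begin{tabular}{@{}lll@{}}
\toprule
 & upper bound & lower bound\\
\midrule
$k$ facilities & $n^{k+O(1)}$ (enumeration) & no $f(k)\,n^{o(k)}$, even for Gini (Theorem~\ref{thm:gini})\\
$q$ distinct weights & $n^{O(q)}$ (Proposition~\ref{prop:xp}) & no $f(q)\,n^{o(q)}$ (Theorem~\ref{thm:weights})\\
approximation & PTAS (Proposition~\ref{prop:ptas}) & no FPTAS, even for Gini (Corollary~\ref{cor:fptas})\\
\bottomrule
\end{tabular}
\end{table}

\section{The Model}

For a real number $x$ we write $(x)_+=\max(x,0)$. An instance consists of a multiset $X$ of $n$ integers, called
\emph{clients}, a number $k$, and integer \emph{weights} $\lambda_1\ge\dots\ge\lambda_n\ge0$. For a finite nonempty
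set $F\subset\reals$ of \emph{facilities} and a client $c$, let $d_c=\min_{y\in F}|c-y|$. Let
$d_{(1)}\ge\dots\ge d_{(n)}$ be these distances in sorted order. We define
\[
\cost(F)=\sum_{i=1}^n\lambda_i\,d_{(i)} .
\]
The problem \textsc{Ordered Line Median} asks for a set $F\subseteq X$ with $|F|\le k$ of minimum cost. In the
\emph{continuous} variant we allow any $F\subset\reals$ with $|F|\le k$. In the decision versions we are also
given a threshold $\Theta$, and we ask whether cost at most $\Theta$ can be achieved. We use three descriptions
of the objective.

\begin{description}
\item[Pairs.] The \emph{Gini weights} are $\lambda_i=2(n-i)+1$. For them we write $\gini(F)$ instead of $\cost(F)$.
Counting ordered pairs of clients, including those with $c=c'$, gives
\begin{equation}\label{eq:pairs}
\gini(F)=\sum_{c\in X}\sum_{c'\in X}\max(d_c,d_{c'}).
\end{equation}
\item[Thresholds.] Let $\Top_K$ be the sum of the $K$ largest distances. Then
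$\cost(F)=\lambda_n\sum_c d_c+\sum_{K<n}(\lambda_K-\lambda_{K+1})\Top_K$. It is well known~\cite{OT03} that
\begin{equation}\label{eq:top}
\Top_K=\min_{\tau\in\reals}\Big(K\tau+\sum_{c\in X}(d_c-\tau)_+\Big),
\end{equation}
and that the minimum is attained at $\tau=d_{(K)}$.
\item[Layers.] Let $\Lambda(x)=\lambda_1+\dots+\lambda_x$, and let $\nu_F(r)$ be the number of clients with $d_c>r$.
The function $\Lambda$ is concave, and
\begin{equation}\label{eq:layers}
\cost(F)=\int_0^\infty\Lambda(\nu_F(r))\,dr .
\end{equation}
\end{description}

\begin{example}
Let $X=\{0,0,0,2,6\}$ and $k=1$. The facility $0$ gives the distances $(6,2,0,0,0)$, and the facility $2$ gives
$(4,2,2,2,0)$. The first vector has the smaller sum. With the Gini weights $(9,7,5,3,1)$ the costs are $68$ and
$66$, so the second facility is preferred.
\end{example}

\section{Related Work}

Tamir~\cite{Tam01} gave polynomial-time algorithms for minimizing $\Top_K$ on paths and trees. Kalcsics, Nickel,
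and Puerto~\cite{KNP03} treated weights that take two values. Puerto and Rodr\'iguez-Ch\'ia~\cite{PR05} showed
that for general weights no polynomial-size set of candidate locations suffices in the continuous variant, even
on paths. This rules out one algorithmic approach, but it does not imply computational hardness.

Aouad and Segev~\cite{AS19} obtained an $O(\log n)$-approximation for general metrics and a
$(2+\varepsilon)$-approximation for trees. Constant-factor approximations for general metrics are due to Byrka,
Sornat, and Spoerhase~\cite{BSS18} and to Chakrabarty and Swamy~\cite{CS18,CS19}. These papers replace the ordered
objective by a guessed sum of individual costs, and Propositions~\ref{prop:xp} and~\ref{prop:ptas} follow the same
method. Abbasi et al.~\cite{Abb23} gave approximation schemes running in time $f(k,\varepsilon)\cdot\mathrm{poly}(n)$
for norm objectives in many metrics, including the line. By Theorem~\ref{thm:gini}, there is no exact algorithm
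of this kind unless $\mathrm{FPT}=\mathrm{W[1]}$.

The Chamberlin--Courant rule is computable in polynomial time for single-peaked~\cite{BSU13} and for
single-crossing~\cite{SYFE15} elections. Elkind and Ismaili~\cite{EI15} extended such results to ordered weighted
averages over the voters, under restrictions on the weights. Thiele rules, which instead weight the committee
members separately for each voter, are tractable on interval domains~\cite{Pet18,MS26}. Fluschnik et
al.~\cite{FSTW19} showed that selecting items by Nash welfare is NP-hard for single-peaked and single-crossing
utilities. Their reductions pair quantities with their mirror images to keep totals constant. We use this device
to cancel linear terms in the proof of Theorem~\ref{thm:gini}.

\section{Computing Ordered Medians}

We first present the algorithms, then the two reductions, and finally the application to elections.

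Both reductions start from \textsc{Clique}: given a graph $G$ with $N$ vertices and a number $\kappa$, decide
whether $G$ has $\kappa$ pairwise adjacent vertices. This problem is NP-hard and W[1]-hard with respect to
$\kappa$~\cite{DF99}. Under the ETH, it cannot be solved in time $f(\kappa)\,N^{o(\kappa)}$ for any computable
function $f$~\cite{CHKX06}. We assume that the vertices are $0,\dots,N-1$, that $N\ge3$, and that
$2\le\kappa\le N$. No vertex is adjacent to itself.

\subsection{Algorithms}

\begin{lemma}\label{lem:dp}
For every non-decreasing function $\varphi$ that can be evaluated in polynomial time, a set $F\subseteq X$ with
$|F|\le k$ minimizing $\sum_c\varphi(d_c)$ can be found in polynomial time.
\end{lemma}

\begin{proof}
A client between two consecutive facilities is served by the nearer of them. Hence the objective is a sum of one
term for the first facility, one term for each pair of consecutive facilities, and one term for the last facility.
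We apply dynamic programming over the position of the last facility opened and the number of facilities used.
\end{proof}

\begin{proposition}\label{prop:xp}
\textsc{Ordered Line Median} with $q$ distinct weights can be solved with $n^{O(q)}$ arithmetic operations.
\end{proposition}

\begin{proof}
There are $q-1$ indices $K<n$ with $\lambda_K>\lambda_{K+1}$. For each of them we try all of the at most $n^2$
pairwise distances as the threshold $\tau$ in~\eqref{eq:top}. With the thresholds fixed, we obtain an upper bound
on $\cost(F)$ that equals $\sum_c\varphi(d_c)$ plus a constant, and we minimize it by Lemma~\ref{lem:dp}. For one
choice of thresholds the bound is exact at an optimal solution.
\end{proof}

\begin{proposition}\label{prop:ptas}
\textsc{Ordered Line Median} has a PTAS.
\end{proposition}

\begin{proof}
Let $0<\varepsilon\le1$, and let $F^*$ be an optimal solution. We guess its largest distance $\Delta$, and we may
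assume that $\Delta>0$. Let $r_j=(\varepsilon\Delta/n)(1+\varepsilon)^j$, and let $J$ be the first index with
$r_J\ge\Delta$. We guess $m_0\ge\dots\ge m_J=0$ with
$\nu_{F^*}(r_j)\le m_j\le(1+\varepsilon)\nu_{F^*}(r_j)$, where each $m_j$ is zero or has the form
$\min(n,\lfloor(1+\varepsilon)^i\rfloor)$. There are $(n/\varepsilon)^{O(1/\varepsilon)}$ such monotone sequences.

Let $m(r)$ equal $n$ on $[0,r_0)$, equal $m_j$ on $[r_j,r_{j+1})$, and equal $0$ for $r\ge r_J$. Put
$s(r)=\lambda_{m(r)+1}$, where $\lambda_{n+1}=0$. By~\eqref{eq:layers} and concavity, every $F$ satisfies
\[
\cost(F)\le\int_0^\infty\Lambda(m(r))\,dr+\int_0^\infty s(r)\big(\nu_F(r)-m(r)\big)\,dr .
\]
We minimize the last integral by Lemma~\ref{lem:dp}, with $\varphi(d)=\int_0^d s(r)\,dr$. The minimum is at most
zero, because $\nu_{F^*}\le m$. For $r\ge r_0$ we have $m(r)\le(1+\varepsilon)\nu_{F^*}(r/(1+\varepsilon))$. So the
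solution found costs at most $r_0\Lambda(n)+(1+\varepsilon)^2\opt$. Finally,
$r_0\Lambda(n)\le\varepsilon\Delta\lambda_1\le\varepsilon\,\opt$.
\end{proof}

Lemma~\ref{lem:dp} also holds on trees~\cite{Tam96}, and therefore so do both propositions.

\subsection{Gini Weights}

We start with a tool used in both reductions. It writes an arbitrary table as a sum of absolute values of affine
forms, up to terms that depend on one variable each.

\begin{lemma}\label{lem:table}
Let $f\colon\{0,\dots,N-1\}^2\to\{0,1\}$ and $\eta\in\{-1,1\}$. In polynomial time we can compute a nonempty
multiset $\calL$ of $O(N^2)$ forms $a\pm Nb-s$, with integers $|s|\le N^2$, and an affine function $A$ with
polynomially bounded integer coefficients, such that
\[
2\eta f(a,b)=\sum_{\ell\in\calL}|\ell(a,b)|-4a^2-4N^2b^2+A(a,b)
\qquad\text{for all } a,b\in\{0,\dots,N-1\}.
\]
\end{lemma}

\begin{proof}
Let $h$ be an integer-valued function on an interval of integers. For each interior point $s$, let
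$m_s=h(s-1)-2h(s)+h(s+1)$. The function $2h(u)-\sum_s m_s|u-s|$ has vanishing second differences. It is therefore
affine, and its coefficients are integers.

Put $u=a+Nb$ and $u'=a-Nb$. The value $u\in\{0,\dots,N^2-1\}$ determines $(a,b)$, so $f(a,b)=g(u)$ for some
$\{0,1\}$-valued function $g$. We apply the observation above to $u^2+\eta g(u)$, whose second differences lie in
$\{0,\dots,4\}$. We also apply it to $u'^2$ on $\{-N^2,\dots,N^2\}$, whose second differences equal $2$. Adding the
two identities and using $u^2+u'^2=2a^2+2N^2b^2$ gives the claim.
\end{proof}

\begin{theorem}\label{thm:gini}
Given $(G,\kappa)$, we can compute in polynomial time a multiset $X$ of polynomially bounded nonnegative integers
and a number $\Theta$ such that, for $k=4\kappa$:
\begin{enumerate}[label=(\roman*)]
\item if $G$ has a clique of size $\kappa$, then $\gini(F)\le\Theta$ for some $F\subseteq X$ with $|F|=k$;
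\item otherwise, $\gini(F)\ge\Theta+1$ for every $F\subset\reals$ with $|F|\le k$.
\end{enumerate}
Consequently, \textsc{Ordered Line Median} and its continuous variant are strongly NP-hard and W[1]-hard with
respect to $k$, even for the Gini weights. Under the ETH, neither can be solved in time $f(k)\,n^{o(k)}$.
\end{theorem}

\begin{proof}
The positions of $2\kappa$ facilities will encode $2\kappa$ variables. Two large groups of clients with similar
distances contribute the absolute value of the difference of these distances, and this lets far-apart facilities
interact. Functions of a single variable are provided by a comparatively small number of further clients.

\smallskip\noindent\emph{An auxiliary objective.}
Let $T=N^2$. We use variables $z_1,\dots,z_{2\kappa}$ with domains $S_i\subseteq[0,T]$. For $i\le\kappa$ we set
$S_i=\{0,1,\dots,N-1\}$, and $z_i$ encodes the vertex $z_i$. For $j>\kappa$ we set $S_j=\{0,N,\dots,(N-1)N\}$, and
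$z_j$ encodes the vertex $z_j/N$. Call a pair $i\le\kappa<j$ \emph{satisfied} if either $j=i+\kappa$ and the two
encoded vertices are equal, or $j\ne i+\kappa$ and they are adjacent. For $z\in S=\prod_iS_i$, let $\Phi(z)$ be
the number of pairs that are not satisfied. Then $\min_S\Phi=0$ if and only if $G$ has a clique of size $\kappa$.

Applying Lemma~\ref{lem:table} with $\eta=1$ to each pair, we obtain
\[
2\Phi(z)=\sum_{\ell\in\calL}|\ell(z)|+\sum_i\varphi_i(z_i)\qquad(z\in S).
\]
Here $\calL$ is a multiset of polynomially many forms $z_i+\sigma z_j-s$ with $\sigma=\pm1$ and $|s|\le T$. Every
variable occurs in some form, and the functions $\varphi_i$ take polynomially bounded integer values.

Next we extend this expression to real variables. Let $M=|\calL|+2\max_{i,a}|\varphi_i(a)|+1$, and define
\[
\psi_i(y)=\min_{a\in S_i}\big(\varphi_i(a)+M|y-a|\big),\qquad
\Psi(z)=\sum_{\ell\in\calL}|\ell(z)|+\sum_i\psi_i(z_i).
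\]
By the choice of $M$, we have $\psi_i=\varphi_i$ on $S_i$, so $\Psi=2\Phi$ on $S$. Given a real vector $z$, we may
replace each $z_i$ by the point $a$ attaining the minimum in $\psi_i(z_i)$. This decreases $\psi_i$ by $M|z_i-a|$,
and it increases the first sum by at most $|\calL|\,|z_i-a|$. Hence
\begin{equation}\label{eq:round}
\min_{z\in\reals^{2\kappa}}\Psi(z)=2\min_{z\in S}\Phi(z).
\end{equation}
The graph of $\psi_i$ has slopes $\pm M$. Its local minima are the $N$ points of $S_i$. Between them it has $N-1$
local maxima, which form a set $P_i\subseteq[0,T]$ of multiples of $1/(2M)$. Comparing slopes shows that
\begin{equation}\label{eq:zigzag}
\psi_i(y)=M\sum_{a\in S_i}|y-a|-M\sum_{b\in P_i}|y-b|+\text{const}.
\end{equation}

\smallskip\noindent\emph{The clients.}
We set
\[
R=4|\calL|,\qquad L=2\kappa M(4N-3),\qquad D=1000\,TR^2,\qquad \mu=100\,\kappa^2LRD .
\]
There is one gadget for each variable. The origin of gadget $i$ is the point $3iD$, and we describe positions in
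the gadget by their offsets from this origin. There are three types of clients.
\begin{enumerate}[label=(\arabic*)]
\item \emph{Block clients.} Each gadget has $\mu^2/\kappa$ clients at offset $-D$. In total there are $2\mu^2$ of them.
\item \emph{Light clients.} Gadget $i$ has $M$ clients at each offset $a\in S_i$, and $2M$ clients at offset
$(b-D)/2$ for each $b\in P_i$. It also has $M(N-1)$ clients at offset $D/5$. In total there are $L$ of them.
\item \emph{Heavy clients.} By a client with \emph{profile} $\alpha+\theta z_i$, where $\theta=\pm1$, we mean a
client at offset $-\theta\alpha$ in gadget $i$. We form $R$ \emph{bands}, numbered $1,\dots,R$, and assign four
consecutive bands to each form $\ell=z_i+\sigma z_j-s$ in $\calL$. These four bands get the signs
$\epsilon_r=+1,-1,-1,+1$, in this order. Band $r$ consists of $\mu$ clients with profile $p_r$ and $\mu$ clients
with profile $q_r$, where
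\[
p_r=5Tr+\epsilon_rz_i,\qquad q_r=5Tr+\epsilon_r(s-\sigma z_j).
\]
\end{enumerate}
The number of clients is $n=2\mu^2+2R\mu+L\le3\mu^2$. Every heavy client lies within $6TR\le D/20$ of the origin
of its gadget.

\smallskip\noindent\emph{Regular solutions.}
Consider $z\in\reals^{2\kappa}$ with $|z_i|\le D/10$ for all $i$. Let $F_z$ consist of the points at offsets $-D$
and $z_i$ in each gadget $i$. Every client is then served within its own gadget. The block clients are at distance
zero. A light client at offset $(b-D)/2$ is at distance
\[
\min\Big(\frac{D+b}{2},\ z_i+\frac{D-b}{2}\Big)=\frac{D+z_i-|z_i-b|}{2}.
\]
All other clients of gadget $i$ are served by the facility at offset $z_i$. By~\eqref{eq:zigzag}, the distances of
the light clients of gadget $i$ add up to $\psi_i(z_i)$ plus a constant. Thus, in~\eqref{eq:pairs}, the pairs of a
block client and a light client contribute $4\mu^2\sum_i\psi_i(z_i)$ plus a constant.

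The distance of a heavy client is the absolute value of its profile. We bound from below the contribution of the
pairs that consist of a heavy client and a block or heavy client. For a pair that contains exactly one heavy
client, or two clients from different bands, we use the profile of the heavy client in the highest band. For a
pair within one band, we use the larger of the two profiles. Since $2\max(p,q)=p+q+|p-q|$ and
$p_r-q_r=\epsilon_r\ell(z)$, the terms assigned to band $r$ add up to
\begin{multline*}
4\mu^3(p_r+q_r)+4\mu^2(r-1)(p_r+q_r)+\mu^2\big(2(p_r+q_r)+|\ell(z)|\big)\\
=\mu^2\big((4\mu+4r-2)(p_r+q_r)+|\ell(z)|\big).
\end{multline*}
We have $p_r+q_r=10Tr+\epsilon_r(z_i+s-\sigma z_j)$. The coefficient $4\mu+4r-2$ is affine in $r$, so its sum with
the signs $+,-,-,+$ over four consecutive bands is zero. Hence the four bands of $\ell$ contribute at least
$4\mu^2|\ell(z)|$ plus a constant.

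If $z\in S$, then this bound is exact, because the profiles of band $r$ lie in $[5Tr-2T,\,5Tr+2T]$, and these
intervals are positive and disjoint. The only remaining pairs with nonzero contribution consist of a light client
and a light or heavy client. There are at most $2L(2R\mu+L)\le6LR\mu$ of them. For $z\in S$ each contributes at
most $D$, so together they contribute less than $\mu^2$. We conclude that there is a constant $C$, computable in
polynomial time, such that
\begin{align}
\gini(F_z)&\ge C+4\mu^2\Psi(z) &&\text{whenever } |z_i|\le D/10\text{ for all } i,\label{eq:low}\\
\gini(F_z)&\le C+8\mu^2\Phi(z)+\mu^2 &&\text{for } z\in S.\label{eq:up}
\end{align}
We set $\Theta=C+\mu^2$.

\smallskip\noindent\emph{Proof of (i).}
Take $z\in S$ with $\Phi(z)=0$. Every point of $F_z$ is the position of a block client or of a light client, and
$\gini(F_z)\le\Theta$ by~\eqref{eq:up}.

\smallskip\noindent\emph{Proof of (ii).}
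Suppose that $F\subset\reals$ satisfies $|F|\le4\kappa$ and $\gini(F)<C+8\mu^2$. We show that $G$ has a clique of
size $\kappa$.

First we bound $C$. For any $z\in S$, the heavy clients are at distance at most $7TR$ from $F_z$, and the light
clients are at distance at most $D$. By~\eqref{eq:low} and~\eqref{eq:pairs},
\[
C\le\gini(F_z)\le2n\sum_cd_c\le6\mu^2\big(14TR^2\mu+LD\big)\le0.15\,\mu^3D .
\]
Thus $\gini(F)<\mu^3D/5$.

Suppose that no facility is within $D/10$ of some origin. Then at least $\mu$ heavy clients are at distance at
least $D/20$. Their pairs with the block clients contribute at least $4\mu^3\cdot D/20=\mu^3D/5$, which is
impossible. Suppose next that no facility is within $D/10$ of some block. Then the pairs inside this block
contribute at least $(\mu^2/\kappa)^2D/10\ge\mu^3D/5$, which is again impossible. We have found $4\kappa$ disjoint
intervals, each of which contains a facility. Hence each contains exactly one, and there are no other facilities.

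Now consider the facility near a block, and let $t$ be its distance from the block. We move it onto the block.
This decreases the contribution of the pairs inside the block by $(\mu^2/\kappa)^2t$. Only the distances of light
clients can increase, each by at most $t$. The total increase is therefore at most
$2nLt\le6\mu^2Lt\le(\mu^2/\kappa)^2t$, so the cost does not grow. After doing this for all blocks, we have $F=F_z$
for some $z$ with $|z_i|\le D/10$ for all $i$. By~\eqref{eq:low} we get $\Psi(z)<2$, and by~\eqref{eq:round} we get
$\min_S\Phi=0$, as required.

Finally, all positions are positive multiples of $1/(4M)$. Multiplying the positions and $\Theta$ by $4M$ makes the
positions integers and preserves (i) and (ii). The construction has polynomial size and $k=4\kappa$, so the stated
consequences follow from the hardness of \textsc{Clique}.
\end{proof}

Coinciding clients are not essential. We can multiply all positions by $4n^3$ and then separate the clients by
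moving each by less than $n$. If the facilities in (i) move together with their clients, then every cost changes by
less than $2n^3$, while the gap between (i) and (ii) has become $4n^3$. So the theorem also holds when the clients
are the vertices of a path with positive edge lengths.

In \textsc{Ordered Line Median}, the costs in the constructed instances are polynomially bounded integers. This
gives the following.

\begin{corollary}\label{cor:fptas}
Unless $\mathrm{P}=\mathrm{NP}$, \textsc{Ordered Line Median} has no FPTAS, even for the Gini weights.
\end{corollary}

\subsection{Few Distinct Weights}

The Gini weights take $n$ distinct values. We now show that the exponent in Proposition~\ref{prop:xp} is optimal
up to a constant factor. This time the variables are encoded by the thresholds in~\eqref{eq:top}, and the facilities
provide the interactions between them.

\begin{theorem}\label{thm:weights}
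\textsc{Ordered Line Median} is W[1]-hard with respect to the number $q$ of distinct weights, even if all weights
are in $\{1,\dots,q\}$ and all positions are polynomially bounded. Under the ETH, it cannot be solved in time
$f(q)\,n^{o(q)}$.
\end{theorem}

\begin{proof}
For $t\in\{0,\dots,N-1\}^\kappa$, let $\Phi(t)$ be the number of pairs $i<j$ such that $t_i$ and $t_j$ are not
adjacent. Then $\min\Phi=0$ if and only if $G$ has a clique of size $\kappa$. We apply Lemma~\ref{lem:table} with
$\eta=-1$ to each pair. We have $-|\ell|/2=\min(0,\ell)-\ell/2$, and $y^2-2\sum_{a=1}^{N-2}(a-y)_+$ is affine on
$\{0,\dots,N-1\}$. Hence
\begin{equation}\label{eq:phi}
\Phi(t)=\sum_{\ell\in\calL}\min(0,\ell(t))+\sum_{j=1}^{\kappa}\sum_{a\in A_j}(a-t_j)_++A(t).
\end{equation}
Here $\calL$ is a multiset of affine forms, each $A_j$ is a multiset of integers from $[1,N-2]$, and $A$ is affine.
The multisets have polynomial size, and all coefficients are polynomially bounded integers. For $A$, integrality
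holds because all other terms in~\eqref{eq:phi} take integer values.

\smallskip\noindent\emph{The clients.}
Let $b_j=3Nj$ for $j=1,\dots,\kappa$. We call the range of distances $[b_j-1,\,b_j+N]$ \emph{band} $j$. The bands
are disjoint and lie above $N$. The construction uses numbers $W$ and $H$, which we fix later. There are two types
of gadgets.
\begin{enumerate}[label=(\arabic*)]
\item The \emph{base} has one \emph{site}, at offset $0$, with $2H$ clients called \emph{anchors}. For each $j$ it
has one client at offset $b_j+a$ for each $a\in A_j$. It also has $W$ \emph{padding} clients at offset $b_j$, and $W$
padding clients at offset $b_j+N-1$.
\item Each form $\ell\in\calL$ has a \emph{switch} with two sites, at offsets $0$ and $N$, and $H$ anchors at each
site. Its other clients have types $(j,y)$, where $1\le j\le\kappa$ and $y\in\{0,1\}$. A \emph{left} client of type
$(j,y)$ is at offset $-(b_j-y)$, and a \emph{right} client of this type is at offset $N+b_j-y$.
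\end{enumerate}
To a client of type $(j,y)$ we associate the affine function $\Delta_{j,y}(t)=(j+1)N-y-t_j$. We choose the clients
of the switch for $\ell$ so that
\begin{equation}\label{eq:switch}
\sum_{\text{left}}\Delta_{j,y}(t)-\sum_{\text{right}}\Delta_{j,y}(t)=\ell(t).
\end{equation}
This takes polynomially many clients. Indeed, left or right clients of type $(j,0)$ give any required coefficient
of $t_j$. After that, a left client of type $(1,0)$ together with a right client of type $(1,1)$ adds $1$ to the
constant term, and the opposite pair subtracts $1$.

We let $k$ be the number of gadgets. A solution is \emph{regular} if it opens one site in each gadget. The gadgets
will be far apart, so in a regular solution every client is served within its own gadget. Its anchors are at
distance $0$ or $N$. Every other client has its distance in a band that does not depend on the choice of the site.
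Let $U_j$ be the number of clients in bands above $j$.

For integers $K_1,\dots,K_\kappa$, chosen below, we use the weights $\lambda_i=1+|\{j: K_j\ge i\}|$. Then
\[
\cost(F)=\sum_cd_c+\sum_{j=1}^\kappa\Top_{K_j}.
\]

\smallskip\noindent\emph{Regular solutions.}
For a regular solution $F$ and $t\in\{0,\dots,N-1\}^\kappa$, put $\tau_j=b_j+t_j$ and
\[
V(F,t)=\sum_cd_c+\sum_j\Big(K_j\tau_j+\sum_c(d_c-\tau_j)_+\Big).
\]
We compute $\min_FV(F,t)$ for fixed $t$. The anchors contribute a constant. A client in band $j$ at distance $d$
contributes $\chi_j(d)-\sum_{l<j}\tau_l$, where $\chi_j(d)=jd+(d-\tau_j)_+$. Summed over all clients, the subtracted
terms give $\sum_jU_j\tau_j$.

For a switch client of type $(j,y)$, the value $\chi_j(b_j-y)$ does not depend on $t$, and
\[
\chi_j(b_j-y+N)-\chi_j(b_j-y)=jN+N-y-t_j=\Delta_{j,y}(t).
\]
By~\eqref{eq:switch}, the better of the two sites of the switch for $\ell$ therefore gives a sum of $\chi$-values
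equal to $\sum_{\text{right}}\Delta_{j,y}(t)+\min(0,\ell(t))$ plus a constant. The sum of the $\chi$-values in the
base is $\sum_j\sum_{a\in A_j}(a-t_j)_+-W\sum_jt_j$ plus a constant. Together with~\eqref{eq:phi}, this gives
\[
\min_{F\text{ regular}}V(F,t)=\Phi(t)+\sum_j(K_j-U_j-W-\gamma_j)\,t_j+\Theta .
\]
Here $\Theta$ does not depend on $t$, and the $\gamma_j$ are polynomially bounded integers that do not depend on
$W$, $H$, or the $K_j$.

Let $P$ be the number of clients that are neither anchors nor padding. We set
\[
W=P+\max_j|\gamma_j|+1,\qquad K_j=U_j+W+\gamma_j .
\]
In a regular solution, at most $U_j+P<K_j$ clients are at distance greater than $b_j+N-1$. At least
$U_j+2W\ge K_j$ clients are at distance at least $b_j$. So the $K_j$-th largest distance is an integer in
$[b_j,\,b_j+N-1]$, and~\eqref{eq:top} gives $\cost(F)=\min_tV(F,t)$. It follows that the least cost of a regular
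solution is $\Theta+\min\Phi$.

\smallskip\noindent\emph{Other solutions.}
Let $P'=P+2\kappa W$ be the number of clients that are not anchors, and set $H=(\kappa+1)P'$. We separate the
gadgets by gaps larger than $\Theta$ and larger than the length of any gadget. All weights are at least one, so a
solution of cost at most $\Theta$ opens a facility in every gadget, and hence exactly one.

Suppose that one of these facilities is not at a site. It is located at a client, so it does not lie between the two
sites of a switch. We move it to the nearest site, over some distance $\delta$. This decreases $2H$ distances by
$\delta$, which saves at least $2H\delta$. It increases at most $P'$ distances by at most $\delta$, which costs at
most $(\kappa+1)P'\delta$. So we may assume that the solution is regular.

Thus cost at most $\Theta$ can be achieved if and only if $G$ has a clique of size $\kappa$. The numbers $K_j$ are
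distinct and lie between $1$ and $n-1$, so the weights take exactly the values $1,\dots,\kappa+1$. This completes
the proof.
\end{proof}

\subsection{Committee Elections}

In an election, each of $n$ voters ranks a set of candidates. The \emph{Borda dissatisfaction} of a voter with a
committee is the number of candidates that he or she prefers to every member of the committee. Given non-increasing
weights, the rule of Elkind and Ismaili~\cite{EI15} selects a committee of size $k$ that minimizes the ordered
weighted sum of these dissatisfactions. With the Gini weights, we call it the \emph{Gini--Chamberlin--Courant} rule.

An election is \emph{one-dimensional Euclidean} if the voters and the candidates are points on a line, and each
voter ranks the candidates by increasing distance. Every such election is both single-peaked and single-crossing.

\begin{theorem}
Finding an optimal committee under the Gini--Chamberlin--Courant rule is NP-hard and W[1]-hard with respect to $k$,
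even for one-dimensional Euclidean elections. Under the ETH, it cannot be done in time $f(k)\,|I|^{o(k)}$, where
$|I|$ is the size of the election.
\end{theorem}

\begin{proof}
Take the instance from Theorem~\ref{thm:gini}, and multiply all positions and $\Theta$ by $n^2$. The gap between
(i) and (ii) is now at least $n^2$. Let all clients lie in $[0,Z]$, where $Z$ is a polynomially bounded integer.
We place a candidate at every integer in $[-Z-1,\,2Z+1]$. For each client $c$ we place a voter at $c-1/4$. This
voter's ranking begins with $c,\ c-1,\ c+1,\ c-2,\ c+2,\dots$. So the number of candidates that he or she prefers to
a candidate $y\in[0,Z]$ is either $2|y-c|$ or $2|y-c|-1$.

Replacing a committee member outside $[0,Z]$ by the nearer endpoint of this interval harms no voter. Hence it
suffices to consider sets $F$ of at most $k$ candidates from $[0,Z]$. The Gini weights add up to $n^2$, so the
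objective value of such a set lies between $2\,\gini(F)-n^2$ and $2\,\gini(F)$. In case (i), some committee has
value at most $2\Theta$. In case (ii), every committee has value at least $2(\Theta+n^2)-n^2>2\Theta$.
\end{proof}

\section{Conclusion}

We showed that the ordered $k$-median problem is hard on the line, and hence on trees, even for the Gini weights.
With facilities placed at clients, the two natural exact algorithms enumerate either the facilities or the
thresholds. Under the ETH, both have optimal exponents up to constant factors. The hardness carries over to
committee elections with single-peaked and single-crossing preferences.

Two questions remain. Our reductions use either many distinct weights or many facilities, so the complexity for the
combined parameter $k+q$ is open. We also do not know whether the approximation scheme can be made to run in time
$f(\varepsilon)\cdot\mathrm{poly}(n)$.

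\end{document}
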